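\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pin}[2]{\mathrm{Pin}_{#1}(#2)}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Holant}{\mathrm{Holant}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Eval}{\mbox{\textsc{Eval}}}

\begin{document}

\title{Approximate Counting on Planar Graphs\\ via Polynomial Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Yin and Zhang (SODA 2013). The first says that Holant problems with regular symmetric constraint functions can be solved exactly in time $2^{O(k)}\cdot\poly(n)$ on graphs of treewidth $k$. The second says that for these problems, given tractable search, strong spatial mixing yields an FPTAS on planar graphs and on every apex-minor-free family.

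We write the Holant as a linear functional applied to a product of one quadratic polynomial per edge. Regularity lets us identify monomials so that the partial products have few terms. The exact algorithm is then a single recursion that multiplies polynomials, and its correctness is the distributive law. Apart from maximum flow, the only result we quote is the linear local treewidth of apex-minor-free graphs, which the original proof also quotes.
\end{abstract}

\section{Introduction}

A \emph{Holant instance} $\Omega$ consists of a graph $G(V,E)$ and a function $f_v:[q]^{\deg(v)}\to\mathbb{C}$ at each vertex~\cite{Val08,CLX09}. The quantity to be computed is
\[
\hol(\Omega)=\sum_{\sigma\in[q]^E}\prod_{v\in V}f_v\left(\sigma|_{E(v)}\right),
\]
where $E(v)$ is the set of edges at $v$. Sums of this form count matchings, colorings and graph homomorphisms, and they include the partition functions of all spin systems. Yin and Zhang~\cite{YZ13} isolated a property of symmetric functions, called \emph{regularity}, that these examples share: fixing any given number of arguments can produce only boundedly many different functions. They proved two results about it.

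\paragraph{Exact computation.}
With regular functions, $\hol(\Omega)$ can be computed in time single-exponential in the treewidth. The difficulty is that the variables sit on the edges and the degrees are unbounded. A small vertex separator may therefore touch too many variables to enumerate their values.

\paragraph{Approximation.}
On apex-minor-free graphs, strong spatial mixing gives a deterministic fully polynomial-time approximation scheme (FPTAS), provided feasible configurations can be found. This follows quickly from the exact algorithm. A marginal probability is nearly determined by a ball of logarithmic radius, and such a ball has logarithmic treewidth.

\subsection{Our results}

We reprove both results in full: for every fixed domain size, with unbounded degrees and hard constraints, and with complex values in the exact case. For $C$-regular functions and treewidth $k$, the proof also lowers the factor $2^{O(Ck)}$ in the running time of~\cite{YZ13} to $(2C)^{O(k)}$. The mixing estimates that~\cite{YZ13} proves for particular models are separate from these theorems, and we do not revisit them.

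\paragraph{Technical contributions.}
The recursion in~\cite{YZ13} passes \emph{constraints} down to its subproblems. Each boundary vertex receives the indicator function of a class of partial inputs, and that function is split into classes again at the next level. Four lemmas are needed to control the resulting ``peering closure''. The subproblems are tabulated over a separator decomposition and combined by a three-way recursion, which calls a second, exponential-time algorithm on each separator.

We instead pass one \emph{polynomial} up from each subproblem. The function $f_v$ is never split or replaced. It is applied once, after all edges at $v$ have been multiplied in. The peering closure, the table of subproblems and the second algorithm are then unnecessary. What remains of the structure theory is Lemma~\ref{lem:reduce}, and the recursion becomes the one-line identity~\eqref{eq:rec}.

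\subsection{Related work}

We know of no earlier proof of both theorems in full generality other than the original one. The closest later work is by de~Colnet, Szeider and Zhang~\cite{CSZ24}, who study Boolean constraints under essentially the same regularity condition, parameterized by incidence treewidth. Their general result does not need symmetry and goes through CNF encodings and circuit compilation. For symmetric constraints they observe that the states of a commutative transition system can be composed, and they count models along a given nice tree decomposition. Our identification of monomials rests on the same observation. Expressing it in a polynomial ring removes the need for nice tree decompositions and for a recurrence at each type of node, and it handles weights and larger domains with no further argument. Related algorithms count degree-constrained subgraphs~\cite{MSS21}, or factor high-degree tensors along a tree decomposition before contracting them~\cite{DDV19}.

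Our ingredients have precedents. For $q=2$, Wagner~\cite{Wag09} applies vertex operators to a product of edge polynomials in order to locate zeros. Viewing a symmetric function as a functional on polynomials is standard for edge-coloring models~\cite{Sze07}. Moving operators inside a product is the principle of variable elimination~\cite{Dec99}. Lemma~\ref{lem:sep} is a form of the recursive step in the treewidth approximation of Robertson and Seymour~\cite{RS95}, and we prove it from the definition of treewidth. Section~\ref{sec:fptas} follows the argument of~\cite{YZ13}, which combines correlation decay~\cite{Wei06,GK07} with self-reduction~\cite{JVV86}. Our simplification lies in the exact algorithm, which accounts for nearly all of the original proof.

For recent approximation algorithms without degree bounds, obtained for spin systems by other methods, see~\cite{GZ26,YZ26}.

\section{Models and statement of results}

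\subsection{Holant problems}
Fix $q\ge2$ and let $[q]=\{0,\dots,q-1\}$. We write $n=|V|$ and $m=|E|$. All functions are \emph{symmetric}, that is, invariant under permutations of their arguments. A $d$-ary function is given by its table of $\binom{d+q-1}{q-1}$ values. The problem $\Holant(\mathcal{G},\mathcal{F})$ asks for $\hol(\Omega)$ when $G\in\mathcal{G}$ and every $f_v\in\mathcal{F}$.

As in~\cite{YZ13}, function values are algebraic. We count arithmetic operations and comparisons at unit cost, and discuss bit lengths at the end of the paper.

\subsection{Regular functions}
For a $d$-ary function $f$ and $\sigma\in[q]^j$ with $j\le d$, the \emph{pinning} $\Pin{\sigma}{f}$ is the function $\rho\mapsto f(\sigma\rho)$ on $[q]^{d-j}$.

\begin{definition}[regularity]
The function $f$ is \emph{$C$-regular} if, for each $0\le j\le d$, there are at most $C$ distinct functions $\Pin{\sigma}{f}$ with $\sigma\in[q]^j$. A family is \emph{regular} if one constant $C$ works for all its members.
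\end{definition}

A pinning of a pinning of $f$ is a pinning of $f$, so pinning preserves $C$-regularity.

\subsection{Correlation decay}
Suppose the functions are nonnegative. The \emph{weight} of $\sigma\in[q]^E$ is $w(\sigma)=\prod_v f_v(\sigma|_{E(v)})$. If $\hol(\Omega)>0$, the \emph{Gibbs measure} is $\mu(\sigma)=w(\sigma)/\hol(\Omega)$. A configuration $\tau\in[q]^\Lambda$ on $\Lambda\subseteq E$ is \emph{feasible} if it extends to a configuration of positive weight. In that case $\mu_e^\tau$ denotes the distribution of the value of the edge $e$ conditioned on $\tau$.

\begin{definition}[strong spatial mixing]
The problem $\Holant(\mathcal{G},\mathcal{F})$ has \emph{strong spatial mixing} if there are constants $c,\alpha>0$ such that, in every instance, for all $e\in E$, $\Lambda\subseteq E$ and feasible $\sigma,\tau\in[q]^\Lambda$,
\[
\left\|\mu_e^\sigma-\mu_e^\tau\right\|_{\mathrm{TV}}\le n^c\exp\left(-\alpha\cdot\dist(e,\Delta)\right),
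\]
where $\Delta$ is the set of edges on which $\sigma$ and $\tau$ disagree.
\end{definition}

The distance between two edges is the least distance between their endpoints. Measuring it in the line graph, or replacing $n^c$ by any polynomial in $n$, gives the same notion.

\subsection{Tractable search}
The problem has \emph{tractable search} if a polynomial-time algorithm, given an instance and any $\tau\in[q]^\Lambda$, extends $\tau$ to a configuration of positive weight or reports that $\tau$ is infeasible.

\subsection{Local treewidth and planarity}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$, called \emph{bags}. Each edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty connected subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which some tree decomposition has all bags of size at most $k+1$.

An \emph{apex graph} is one that can be made planar by deleting a vertex. A family is \emph{apex-minor-free} if some fixed apex graph is a minor of none of its members. Planar graphs are an example, since they exclude $K_5$.

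\begin{theorem}[Demaine and Hajiaghayi~\cite{DH04}]\label{thm:local}
For each apex-minor-free family $\mathcal{G}$ there is a constant $b$ such that, for every $G\in\mathcal{G}$, every vertex $u$ and every $r\ge1$, the vertices within distance $r$ of $u$ induce a subgraph of treewidth at most $br$.
\end{theorem}

\subsection{Main results}
We prove the following two theorems of~\cite{YZ13}. Theorem~\ref{thm:local} is used only for the second.

\begin{theorem}\label{thm:exact}
If $G$ has treewidth $k$ and every $f_v$ is a $C$-regular complex-valued symmetric function, then $\hol(\Omega)$ can be computed in time $(2C)^{O(k)}\cdot\poly(n)$. In particular, for regular $\mathcal{F}$ the problem $\Holant(\mathcal{G},\mathcal{F})$ can be solved in time $2^{O(k)}\cdot\poly(n)$.
\end{theorem}

\begin{theorem}\label{thm:fptas}
Let $\mathcal{G}$ be apex-minor-free and let $\mathcal{F}$ be a regular family of nonnegative symmetric functions. If $\Holant(\mathcal{G},\mathcal{F})$ has tractable search and strong spatial mixing, then it has an FPTAS.
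\end{theorem}

\section{Regular functions and polynomials}

Give each vertex $v$ its own variables $x_{v,0},\dots,x_{v,q-1}$, and work with complex polynomials in all of them. For $\sigma\in[q]^j$ write $x_v^\sigma=x_{v,\sigma(1)}\cdots x_{v,\sigma(j)}$. Define a linear operator $L_v$ by
\[
L_v(x_v^\sigma M)=
\begin{cases}
f_v(\sigma)\,M & \text{if $\sigma$ has length $\deg(v)$},\\
0 & \text{otherwise},
\end{cases}
\]
for monomials $M$ with no variable of $v$. This is well defined because $f_v$ is symmetric. These operators commute. Writing $L_U=\prod_{v\in U}L_v$ for $U\subseteq V$, we have
\begin{equation}\label{eq:dist}
L_U(PQ)=L_U(P)\,Q\qquad\text{if $Q$ contains no variable of a vertex in $U$.}
\end{equation}

Following~\cite{YZ13}, call two tuples $\sigma,\tau$ of the same length $j\le\deg(v)$ \emph{peers} at $v$ if $\Pin{\sigma}{f_v}=\Pin{\tau}{f_v}$. Let $I$ be the ideal generated by all $x_v^\sigma-x_v^\tau$ with $v\in V$ and $\sigma,\tau$ peers at $v$. Write $P\equiv Q$ if $P-Q\in I$. Congruences can be multiplied, and the next lemma says that we can also apply $L_v$ to them.

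\begin{lemma}\label{lem:reduce}
If $P\equiv Q$, then $L_v(P)\equiv L_v(Q)$ for every $v$. Congruent constants are equal.
\end{lemma}
\begin{proof}
The ideal $I$ is spanned by the polynomials $D=(x_u^\sigma-x_u^\tau)x_u^\rho M$, where $\sigma,\tau$ are peers at $u$ and the monomial $M$ has no variable of $u$. If $u\ne v$, then $L_v(D)$ is a multiple of $x_u^\sigma-x_u^\tau$ by~\eqref{eq:dist}. If $u=v$, then $L_v(D)$ either vanishes because $\sigma\rho$ has the wrong length, or equals $(f_v(\sigma\rho)-f_v(\tau\rho))M=0$. Hence $L_v(I)\subseteq I$. Finally, every member of $I$ vanishes when all variables are set to $1$.
\end{proof}

At each vertex choose one representative $\bar\sigma$ from each class of peers. This takes polynomial time, by comparing the pinnings of the polynomially many multisets.

Call a polynomial \emph{homogeneous} if, for each $v$, all its monomials have the same degree $j_v\le\deg(v)$ in the variables of $v$. To \emph{reduce} it, replace each monomial $\prod_v x_v^{\sigma_v}$ by $\prod_v x_v^{\bar\sigma_v}$ and collect like terms. The result is congruent to the original and has the same degrees. By $C$-regularity, at most $C$ representatives at $v$ have length $j_v$. Therefore
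\begin{equation}\label{eq:size}
\text{a reduced polynomial in the variables of $s$ vertices has at most $C^s$ terms.}
\end{equation}

\section{The Separators}

Let $k=\tw(G)$. For $U\subseteq V$, let $\partial U$ be the set of vertices outside $U$ with a neighbor in $U$. Call $U$ \emph{narrow} if $|\partial U|\le3k+4$. We identify components with their vertex sets. Note that if $S\subseteq U$, then every component $K$ of $G[U\setminus S]$ satisfies $\partial K\subseteq S\cup\partial U$.

\begin{lemma}\label{lem:sep}
Given a nonempty narrow set $U$, one can find a nonempty $S\subseteq U$ with $|S|\le2k+2$ such that all components of $G[U\setminus S]$ are narrow. This takes time $2^{O(k)}\cdot\poly(n)$ and does not require knowing $k$.
\end{lemma}
\begin{proof}
A \emph{split} is a partition of $\partial U$ into $A$ and $B$, together with a set $X\subseteq V$ that meets every $A$--$B$ path in $G$ (possibly at an end) and has $|X|<\min\{|A|,|B|\}$. Search for a split by running one maximum flow computation for each partition. Pick any $u\in U$.

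If there is a split, take $S=\{u\}\cup(X\cap U)$. Then $|S|\le|X|+1\le|\partial U|/2\le2k+2$. A component $K$ of $G[U\setminus S]$ is connected and avoids $X$, so it cannot have neighbors in both $A\setminus X$ and $B\setminus X$. Say it has none in $B\setminus X$. Then $\partial K\subseteq A\cup X\cup\{u\}$, so $|\partial K|\le|A|+|B|=|\partial U|$.

If there is no split, take $S=\{u\}$, so that $|\partial K|\le|\partial U|+1$ for each component $K$. It remains to show that a split exists whenever $|\partial U|=3k+4$.

Take a rooted tree decomposition with bags of size at most $k+1$. By duplicating bags, we may assume that every node has at most two children and that each vertex of $\partial U$ is assigned its own leaf whose bag contains it. Let $z$ be a lowest node with at least $k+2$ assigned leaves below it. Let $A$ consist of the vertices assigned to those leaves, let $B=\partial U\setminus A$, and let $X$ be the bag of $z$. By the choice of $z$ we have $k+2\le|A|\le2k+2$, so $|A|,|B|\ge k+2>|X|$. The nodes whose bags meet a given $A$--$B$ path form a connected subtree. It contains a leaf below $z$ and a leaf not below $z$, so it contains $z$. Thus $X$ meets the path.
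\end{proof}

\section{Counting Algorithms}

\subsection{Fixed-parameter tractable algorithm}

We now prove Theorem~\ref{thm:exact}.

\paragraph{The setup.}
For $U\subseteq V$, let $E(U)$ be the set of edges with at least one endpoint in $U$. Define
\[
\phi_{uv}=\sum_{i\in[q]}x_{u,i}\,x_{v,i}\quad(uv\in E),
\qquad\qquad
Z_U=L_U\Big(\prod_{e\in E(U)}\phi_e\Big).
\]
Expanding the product gives $\prod_{e\in E}\phi_e=\sum_{\sigma\in[q]^E}\prod_{v\in V}x_v^{\sigma|_{E(v)}}$. Hence $Z_V=\hol(\Omega)$.

\paragraph{The recursion.}
Let $S\subseteq U$, and let $K_1,\dots,K_t$ be the components of $G[U\setminus S]$. The sets $E(K_j)$ are disjoint subsets of $E(U)$. Let $F$ consist of the remaining edges of $E(U)$; their endpoints lie in $S\cup\partial U$. The variables of $K_j$ occur only in the factors $\phi_e$ with $e\in E(K_j)$, so~\eqref{eq:dist} gives
\begin{equation}\label{eq:rec}
Z_U=L_S\Big(Z_{K_1}\cdots Z_{K_t}\prod_{e\in F}\phi_e\Big).
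\end{equation}

\paragraph{The algorithm.}
For a nonempty narrow set $U$, the procedure $\Eval(U)$ does the following.
\begin{enumerate}
\item Find $S$ by Lemma~\ref{lem:sep}, and let $K_1,\dots,K_t$ and $F$ be as above (possibly $t=0$).
\item Starting from $1$, multiply by $\Eval(K_1),\dots,\Eval(K_t)$ and by the $\phi_e$ with $e\in F$, one factor at a time, reducing after each multiplication.
\item Apply $L_S$ and return the result.
\end{enumerate}
The reductions are defined because every product is homogeneous: until $L_v$ is applied, its degree at $v$ is the number of edges at $v$ that have been multiplied into it.

By~\eqref{eq:rec}, Lemma~\ref{lem:reduce} and induction on $|U|$, the output of $\Eval(U)$ is congruent to $Z_U$ and contains only variables of $\partial U$. The set $V$ is narrow, since $\partial V=\emptyset$. So $\Eval(V)$ is a constant congruent to $\hol(\Omega)$, and it equals $\hol(\Omega)$ by Lemma~\ref{lem:reduce}.

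The sets $S$ chosen in the different calls are nonempty and partition $V$. Hence there are at most $n$ calls and at most $n+m$ multiplications. The polynomials in Step~2 involve only the vertices of $S\cup\partial U$, of which there are at most $5k+6$. By~\eqref{eq:size}, each factor in a multiplication has at most $\max\{q,C^{5k+6}\}$ terms. Multiplying term by term and adding the cost of Lemma~\ref{lem:sep}, we get total time $(2C)^{O(k)}\cdot\poly(n)$. This proves Theorem~\ref{thm:exact}.\qed

\subsection{FPTAS from correlation decay}\label{sec:fptas}

Assume the hypotheses of Theorem~\ref{thm:fptas}.

\begin{lemma}\label{lem:marginal}
Given a feasible $\tau\in[q]^\Lambda$, an edge $e\notin\Lambda$ and $\delta\in(0,1)$, one can compute in time $\poly(n,1/\delta)$ a distribution $\nu$ on $[q]$ with $\|\nu-\mu_e^\tau\|_{\mathrm{TV}}\le\delta$.
\end{lemma}
\begin{proof}
Let $r=\lceil\alpha^{-1}\ln(n^c/\delta)\rceil$ and let $u$ be an endpoint of $e$. Let $R$ be the set of edges outside $\Lambda$ with both endpoints within distance $r+1$ of $u$. Then $e\in R$, and every edge outside $R\cup\Lambda$ is at distance at least $r$ from $e$. Use tractable search to extend $\tau$ to a feasible $\pi\in[q]^{E\setminus R}$, and put $\nu=\mu_e^\pi$.

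The distribution $\mu_e^\tau$ is a convex combination of the $\mu_e^{\pi'}$, where $\pi'\in[q]^{E\setminus R}$ ranges over the feasible extensions of $\tau$. Each $\pi'$ differs from $\pi$ only outside $R\cup\Lambda$. Strong spatial mixing therefore gives $\|\nu-\mu_e^\tau\|_{\mathrm{TV}}\le n^c\exp(-\alpha r)\le\delta$.

The probability $\nu(i)$ is proportional to the total weight of the configurations that extend $\pi$ and give $e$ the value $i$. This weight is a Holant on the graph $(V,R\setminus\{e\})$, in which each $f_v$ is pinned to the values of its fixed edges. The pinned functions are $C$-regular, and the graph has treewidth $O(r)$ by Theorem~\ref{thm:local}. So Theorem~\ref{thm:exact} computes all $q$ weights in time $2^{O(r)}\cdot\poly(n)=\poly(n,1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Let $\epsilon\in(0,1)$. We may assume $m\ge1$. If the search algorithm reports that no configuration has positive weight, output $0$. Otherwise set $\delta=\epsilon/(2qm)$ and assign values to the edges $e_1,\dots,e_m$ in turn.

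At step $j$, apply Lemma~\ref{lem:marginal} to $e_j$ and the values chosen so far, and give $e_j$ a most likely value under $\nu$. Let $\hat p_j\ge1/q$ be the probability of this value under $\nu$, and let $p_j$ be its true conditional probability. Then
\[
\left|p_j/\hat p_j-1\right|\le q\delta=\epsilon/(2m).
\]
In particular $p_j>0$, so the partial configuration remains feasible.

The final configuration $\sigma$ satisfies $p_1\cdots p_m=\mu(\sigma)=w(\sigma)/\hol(\Omega)$. Output $\hat Z=w(\sigma)/(\hat p_1\cdots\hat p_m)$. Since $\hat Z/\hol(\Omega)=\prod_j p_j/\hat p_j$, we have
\[
1-\epsilon\le\Big(1-\frac{\epsilon}{2m}\Big)^m\le\frac{\hat Z}{\hol(\Omega)}\le\Big(1+\frac{\epsilon}{2m}\Big)^m\le1+\epsilon.
\]
The $m$ applications of Lemma~\ref{lem:marginal} take time $\poly(n,1/\epsilon)$.
\end{proof}

\paragraph{Bit lengths.}
Every coefficient formed by $\Eval$ is a sum of at most $q^m$ products of at most $n$ function values. If the values lie in a fixed number field, all numbers therefore have polynomial bit length, and both running times hold on a Turing machine up to a polynomial factor in the input length. For the FPTAS, arbitrary nonnegative algebraic values can be replaced in the computations by rationals with relative error $\eta\ll\delta/n$, rounding equal values equally. This preserves regularity and changes $\nu$ and $w(\sigma)$ only by factors $1\pm O(n\eta)$.

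\end{document}
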